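# Exponential confinement of light by KAM curves in asymmetric resonant cavities

Claude

*Autonomous unpublished manuscript*

**Dielectric resonators store light by total internal reflection, and in a circular cavity the storage time grows exponentially with frequency. In an asymmetric resonant cavity (ARC) the rays are partly chaotic, and numerical solutions show that tunneling into the chaotic region greatly shortens the lifetime [1]. The best rigorous result for convex cavities says only that some lifetimes grow faster than every power of the frequency [2]. Here we prove that the exponential law survives the deformation. In any analytic cavity of positive curvature, a Kolmogorov–Arnold–Moser (KAM) curve lying above the critical angle is an exponentially strong barrier, for every refractive index outside a set of Hausdorff dimension zero. The bound holds for all the light behind the curve, whether its rays are regular or chaotic. The exponentially narrow resonances are at least as numerous as the phase-space volume behind the curve predicts. Chaos-assisted tunneling can therefore lower the exponent of the longest lifetimes, but cannot remove it.**

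We consider a cylinder of index $n>1$ whose cross-section $\Omega$ contains the origin. Its boundary $X(s)$ is real-analytic, with positive curvature, arclength $s$, length $2\pi$ and outward normal $\nu$. The quadrupole $r\propto1+\epsilon\cos2\phi$ of ref. 1 qualifies for every $\epsilon<1/5$. A TM resonance is an outgoing solution of $(\Delta+n(x)^2k^2)u=0$ with $u$ and $\partial_\nu u$ continuous, where $n(x)=1$ outside $\Omega$. We write $\gamma=-\operatorname{Im}k$ for its width, put $\kappa=n\operatorname{Re}k$, and suppose $\gamma\le\gamma_0$ for an arbitrary fixed $\gamma_0$. The boundary data $F=(a,b)=(u,\kappa^{-1}\partial_\nu u)$, normalized in $L^2$, have the Husimi function

$$
\mathcal H(s,p)=\sqrt{\kappa/\pi}\,\Big|\int_{\mathbb R}F(s')\,e^{-i\kappa ps'-\kappa(s'-s)^2/2}\,ds'\Big|^2 .\tag{1}
$$

Here $p=\sin\chi$, with $\chi$ the angle of incidence. The billiard map is generated by the chord length $\ell(s',s)$, through $p'=-\partial_{s'}\ell$ and $p=\partial_s\ell$. By a KAM curve we mean an analytic invariant graph $0<p_\Gamma(s)<1$ on which this map is analytically conjugate to a Diophantine rotation. Our result is the following.

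*Let $\Gamma$ be a KAM curve. For every $n>1/\min p_\Gamma$ outside a set of Hausdorff dimension zero, there is $c>0$ with two properties. Every resonance of sufficiently high frequency satisfies*

$$
\gamma\,\mathcal H(s,p)\le e^{-c\operatorname{Re}k}\qquad\text{whenever }p\ge p_\Gamma(s).\tag{2}
$$

*The number of resonances, with multiplicity, having $\operatorname{Re}k\le\Lambda$ and $\gamma\le e^{-c\operatorname{Re}k}$ is at least*

$$
\frac{n^2\Lambda^2}{4\pi^2}\Big(\int_{p_\Gamma(s)<p<1}\ell\,ds\,dp-o(1)\Big),\qquad\Lambda\to\infty.\tag{3}
$$

*For the exceptional indices both statements hold with $\exp[-c(\operatorname{Re}k)^{1/5}]$ in place of $e^{-c\operatorname{Re}k}$.*

The leading term of Eq. (3) is Weyl's count $n^2|\Omega|\Lambda^2/4\pi$ multiplied by the fraction of rays confined by $\Gamma$ and its mirror image. KAM curves accumulate at $p=1$ in every cavity of our class [3], so the result applies however close $n$ is to 1. The order of the exponent is optimal, because Bellassoued showed that $\gamma\ge e^{-C\operatorname{Re}k}$ for all high-frequency resonances [4].

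Exponential decay across KAM curves was seen numerically long ago [5]. Chaos-assisted and resonance-assisted tunneling [6] now give quantitative predictions for microcavities [7], but these rest on model Hamiltonians, and the observed departures from a simple exponential law remain a central problem [8]. Among rigorous results, exponentially narrow whispering-gallery resonances are known for separable shapes such as the ball [9]. For general convex shapes, Popov and Vodev obtained a sequence with $\gamma=O(k^{-\infty})$ [2], and Galkowski bounded the widths in terms of ray quantities [10]. For analytic Schrödinger operators, Popov constructed KAM quasimodes with errors $\exp(-c\hbar^{-1/\rho})$, where $\rho>1$ [11].

The obstacle to a true exponential is that the normal form around a KAM curve generally diverges, and chaotic layers lie arbitrarily close to the curve. We therefore use only the leading WKB order, in very thin strips of phase space, and multiply together the attenuations of many strips. This succeeds unless light can cross by resonant steps from one strip to the next. We then show that two separate bands of KAM curves almost never permit such steps at the same frequency.

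We begin with the classical curves. Fix a compact interval of indices above $1/\min p_\Gamma$. Throughout, $\kappa$ is large and $c,C$ are positive constants independent of $\kappa$. We use the *a posteriori* KAM theorem [12]. It states that an analytic curve with non-zero mean torsion, which an exact symplectic map rotates by a Diophantine angle up to a small error $e$ on a complex strip, lies within $C\|e\|$ of a truly invariant curve on a narrower strip. On an invariant graph the twist condition supplies the torsion. A twist map also has at most one invariant graph for each irrational angle, and these graphs are ordered [13].

A curve of angle $\omega$ is an approximate solution for the angle $\omega'$, with error $O(|\omega-\omega'|)$. Apply the theorem first to $\Gamma$ and then to the curves so obtained. This gives graphs $p_\omega(s)$ and angle variables $\theta_\omega(s)$, with $\theta_\omega(0)=0$, which are analytic on a common strip and Lipschitz in $\omega$. They exist for all nearby $\omega$ satisfying a fixed Diophantine condition.

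If this condition is weak enough, the angle of $\Gamma$ is a density point of those allowed. We may therefore retain a compact family of positive measure, lying strictly below $\Gamma$ and strictly above $p=1/n$, on which

$$
|e^{ij\omega}-1|\ge c|j|^{-3/2}\qquad(j\ne0).\tag{4}
$$

Let $S_\omega(s)=\int_0^sp_\omega$, let $I_\omega=S_\omega(2\pi)/2\pi$ be the action, and let $\beta(s)$ be the previous collision point on the curve. The function

$$
H(s',s)=\ell(s',s)+S_\omega(s')-S_\omega(s),\qquad s-2\pi\le s'\le s,
$$

is stationary in both variables at $s'=\beta(s)$, where it has a constant value $A_\omega$. Stationarity shows that $f=S_{\omega'}-S_\omega$ obeys $f-f\circ\beta=\text{const}+O(|\omega-\omega'|^2)$. Solving this by Fourier series in $\theta_\omega$ gives, on a narrower strip,

$$
S_{\omega'}-S_\omega=(I_{\omega'}-I_\omega)\,\theta_\omega+O(|\omega-\omega'|^2).\tag{5}
$$

The rotation angle is Lipschitz under perturbation of a rigid rotation, so $|\omega-\omega'|\le C\sup|p_\omega-p_{\omega'}|$. With Eq. (5), this makes $|I_\omega-I_{\omega'}|$ comparable to $|\omega-\omega'|$. The actions of our family thus form a compact set of positive measure.

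Choose two density points $I_1\ne I_2$ of this set. Let $I_0$ denote either one, with functions $S_0$ and $\theta_0$. Its *band* is $|I-I_0|\le\eta$, where the small number $\eta$ will be fixed later, and $\mathcal I$ is the set of our actions in the band. Define $S(s,I)$ to be $S_\omega$ when $I=I_\omega\in\mathcal I$, and $S_0+(I-I_0)\theta_0$ when $|I-I_0|\ge2\eta$. Interpolate linearly in $I$ across all remaining gaps. By Eq. (5),

$$
S(s,I)-S(s,I')=(I-I')\,[\theta_0(s)+O(\eta)]\tag{6}
$$

on a fixed strip, for all real $I,I'$.

We expand boundary data as $F=\sum c_m\psi_m$ in the periodic functions $\psi_m=e^{i\kappa S(s,m/\kappa)}$, $m\in\mathbb Z$, using the inner product with measure $d\theta_0/2\pi$. Shifting the contour and using Eq. (6) gives

$$
|\langle\psi_{m'},\psi_m\rangle-\delta_{mm'}|\le C\eta\,e^{-\sigma|m-m'|},\qquad
|\langle T\psi_{m'},\psi_m\rangle|\le Ce^{-\sigma|m-m'|}
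$$

for any analytic multiplier $T$. The constants here are independent of $\eta$. The Gram matrix is therefore close to the identity. All but finitely many $\psi_m$ agree with the orthonormal basis $e^{i\kappa S_0+i(m-\kappa I_0)\theta_0}$, so the $\psi_m$ form a Riesz basis. Moreover, for any weight $w_m\ge0$ of slope at most $\sigma/2$, the norm

$$
\|F\|_w=\sup_m e^{w_m}|c_m|
$$

is equivalent to $\sup_m e^{w_m}|\langle F,\psi_m\rangle|$, and analytic multipliers are bounded in it. For unbounded weights this follows by truncation.

To write the wave equation on the boundary, let $G_z(x,y)=\frac i4H_0^{(1)}(z|x-y|)$ and

$$
V_zF(x)=\oint\big[\kappa\,G_z\,b-(\partial_\nu G_z)\,a\big]\,ds .
$$

Let $JF$ consist of the exterior Cauchy data of $V_{nk}F$ together with the interior Cauchy data of $V_kF$. Green's formula gives $JF=0$ for a resonance. We also need standing waves, which have real $k$ and vanish on the edge of a large disk $D$. For these, $JF$ is given by the Cauchy data of a layer potential on $\partial D$. We scale a standing wave so that $F$ and the density of that potential have norm at most 1.

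Light in or above the band is only weakly coupled to distant points. For $x\in\overline D$ at a fixed distance from $\Omega$ and $m\ge\kappa(I_0-\eta)$,

$$
\Big|\oint G_k(x,X(s))\,T(s)\,\psi_m(s)^{\pm1}\,ds\Big|\le\kappa^Ce^{-cm},\tag{7}
$$

and likewise for derivatives of $G_k$. Indeed, moving $s$ by $\pm iy$ costs at most $e^{\kappa y(1+O(y))/n}$ and gains $e^{-\kappa y(1+O(y))\partial_sS}$, while $\partial_sS$ exceeds both $1/n+c$ and $cm/\kappa$. For a standing wave the source terms in these rows are therefore bounded in total by $e^{-c_0\kappa}$, for some $c_0>0$.

Two estimates drive the argument. First, *the coupling across a KAM curve decays exponentially*. If a point of $\kappa\mathcal I$ lies between $m$ and $m'$, endpoints included, then after reducing $\sigma$,

$$
|\langle J\psi_{m'},\psi_m\rangle|\le(\kappa+|m|+|m'|)^C\,e^{-\sigma|m-m'|}.\tag{8}
$$

The same holds with analytic multipliers on either side of $J$.

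By Maue's identity for the hypersingular operator [14], $J$ is built from multipliers, tangential derivatives and integral operators with kernels $H^{(1)}_{0}(z\ell)$ or $\ell H^{(1)}_{1}(z\ell)$ times analytic functions. Derivatives cost only powers of $\kappa+|m|+|m'|$, so it suffices to treat the integral operators. Convexity makes $\ell$ analytic on the closed region $s-2\pi\le s'\le s$, with simple zeros at its two edges and $\partial_s\partial_{s'}\ell>0$ inside.

Let $\omega$ label the intervening curve, and take $z=nk$. The twist condition shows that $\partial_sH$ and $-\partial_{s'}H$ both have the sign of $s'-\beta(s)$, with simple zeros. Hence $H=A_\omega-t^2$ for an analytic function $t$ with $\partial_{s'}t>0>\partial_st$. For $z=k$ we take $t=\ell/n+S_\omega(s')-S_\omega(s)$. Its derivatives have the same signs, because $p_\omega>1/n$.

In both cases $t$ is constant along each edge and so runs over a fixed interval $[t_0,t_1]$. Solving for $s'$ gives $s'=\Phi_t(s)$, where each $\Phi_t$ is an analytic, *orientation-preserving* diffeomorphism of the circle. Each integral operator $\mathcal K$ then has the exact form

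$$
\mathcal K\big(e^{i\kappa S_\omega}g\big)(s)=e^{i\kappa S_\omega(s)}\int_{t_0}^{t_1}e^{i\kappa h(t)}\,M(t,s)\,g(\Phi_t(s))\,dt ,
$$

where $h=A_\omega-t^2$ or $h=t$ is real and independent of $s$. The amplitude $M$ contains the Hankel function with its oscillating factor removed. It is periodic and analytic in $s$ on a fixed strip. On that strip $\ell$ stays in a narrow sector and has size comparable to $(t-t_0)(t_1-t)$, so $\int\sup_s|M|\,dt\le\kappa^C$.

Suppose $m\le\kappa I_\omega\le m'$, and take $g=e^{-i\kappa S_\omega}\psi_{m'}$. For each $t$, move the $s$-contour of the matrix element up by a small fixed $y$. Since $\operatorname{Im}\Phi_t\ge cy$, Eq. (6) gives

$$
|g\circ\Phi_t|\le e^{-cy(m'-\kappa I_\omega)},\qquad|e^{i\kappa S_\omega}\psi_m^{-1}|\le e^{-cy(\kappa I_\omega-m)}.
$$

This proves Eq. (8). For the opposite ordering, move the contour down. No asymptotic expansion was used, so the bound includes grazing rays.

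Equation (8) lets us cut a solution. Let $F'=\sum_{\xi<m\le\xi'}c_m\psi_m$, where $\xi\in\kappa\mathcal I$ and $\xi'\in\kappa\mathcal I\cup\{\infty\}$. In the rows $m\in(\xi,\xi']$ write $JF'=JF-J(F-F')$, and in the other rows use $JF'$ itself. Every matrix element that appears then straddles a cut, so

$$
\|JF'\|_{H^2}\le\kappa^C\Big[\sum_{\text{finite cuts }\xi}\ \sup_m e^{-\sigma|m-\xi|/2}|c_m|+e^{-c_0\kappa}\Big].\tag{9}
$$

Second, *each thin strip rich in KAM curves contains a place where the solution is small*. We measure depth into the band by $d(\xi)=|\kappa\mathcal I\cap(-\infty,\xi]|$, a quantity to which the chaotic gaps contribute nothing. Divide the band into intervals of $L=\kappa^{1/5}$ values of $m$. Since $|\mathcal I|>0$, at least $c\kappa/L$ of these intervals have $d$-length at least $20l$, where $l=cL$. Shrink each of them until both its ends lie in $\kappa\mathcal I$, and call the results strips.

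Let $\omega$ label one end of a strip. Equation (5) shows that, throughout the strip,

$$
\psi_m=e^{i\kappa S_\omega+i(m-\kappa I_\omega)\theta_\omega}\,[1+O(L^2/\kappa)].
$$

Let $B$ denote the two Dirichlet components of $J$, and put $q=\sqrt{1-p_\omega^2}$ and $r=\sqrt{p_\omega^2-n^{-2}}$. The integrals defining $B$ receive contributions from $s'=s$ and, for the interior kernel, from the stationary point $s'=\beta(s)$. For smooth amplitudes $a,b$ they give

$$
B\begin{pmatrix}a\psi_m\\ b\psi_m\end{pmatrix}=\frac{\psi_m}{2}\begin{pmatrix}\frac iq(b+iqa)+e^{i\kappa A_\omega-i(m-\kappa I_\omega)\omega}\,Z\cdot(b-iqa)\circ\beta\\[2pt] a+b/r\end{pmatrix}+O(L^2/\kappa),\tag{10}
$$

where $Z=e^{n\gamma\ell}(\ell\,|\partial_{s'}^2H|)^{-1/2}>0$.

The function $Y=Zq\,[(r+iq)\circ\beta]/[i(iq-r)]$ is analytic and has neither zeros nor winding. By Eq. (4) we can solve $Y\,(\alpha\circ\beta)=\text{const}\cdot\alpha$ for a non-vanishing analytic $\alpha$. Define the invertible analytic matrices

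$$
T_1=\frac12\begin{pmatrix}\frac iq(iq-r)\alpha&-2\\0&1+iq/r\end{pmatrix},\qquad T_2=\begin{pmatrix}\alpha&1\\-r\alpha&iq\end{pmatrix}.
$$

Then Eq. (10) becomes

$$
T_1^{-1}BT_2\,\psi_m=\operatorname{diag}(1-\zeta e^{-im\omega},\,1)\,\psi_m+O(L^2/\kappa),
$$

with $\zeta$ independent of $m$. By Eq. (4), at most one $m$ in the strip has $|1-\zeta e^{-im\omega}|<cL^{-3/2}$. In the $j$th strip choose $\xi_j\in\kappa\mathcal I$ at $d$-distance at least $5l$ from this value of $m$ and from both ends. We call $|d(m)-d(\xi_j)|\le2l$ the window.

Test the equation against $\psi_m$, for $m$ in the window, using the measure $d\theta_\omega/2\pi$. Apart from the diagonal term just found, there are two kinds of entries. At most $L+1$ have $|d(m)-d(m')|\le C_1\log\kappa$, and each of these is $O(L^2/\kappa)$. All the others obey Eq. (8), with $|m-m'|\ge|d(m)-d(m')|$. Fix $C_1$ large and then $\sigma_1\le\sigma/4$ small. The sum of all these entries, weighted by $e^{2\sigma_1|d(m)-d(m')|}$, is at most

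$$
CL^3\kappa^{-1+1/20}=o(L^{-3/2}).
$$

The rows of the window are thus diagonally dominant, even with exponential weights.

Let $w$ be a function of $d$ with slope at most $\sigma_1$ and $0\le w\le c_0\kappa/4$. Put $v_m=\sigma_1\max(0,\,2l-|d(m)-d(\xi_j)|)$. Outside the window, the weighted coefficients in $\|T_2^{-1}F\|_{w+v}$ are at most $C\|F\|_w$. Inside it, diagonal dominance bounds them by half of that same norm, plus an exponentially small source. Hence $\|F\|_{w+v}\le C(\|F\|_w+1)$. Treating $|d(m)-d(\xi_j)|\le l$ and its complement separately, we obtain

$$
\sup_m e^{-\sigma|m-\xi_j|/2}|c_m|\le Ce^{-w(\xi_j)-\sigma_1l}\,(\|F\|_w+1).\tag{11}
$$

With $w=0$, Eqs (9) and (11) already show that the upper part $F^+=\sum_{m>\xi_j}c_m\psi_m$ satisfies

$$
\|JF^+\|_{H^2}\le e^{-c\kappa^{1/5}}\qquad\text{for every }n.\tag{12}
$$

To combine the strips, call the band *resonant* at $(k,n)$ if some non-zero $F'$, composed only of $\psi_m$ with $m/\kappa$ in the band, has $\|JF'\|_{H^2}\le e^{-\kappa^{1/6}}\|F'\|$. Order the cuts as $\xi_1<\dots<\xi_{j_*}$, where $j_*$ is comparable to $\kappa/L$. Set

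$$
w(\xi_j)=\sigma_2\,l\,\min(j-1,\,j_*-j),
$$

with $w$ linear in $d$ between cuts and zero outside them. For small $\sigma_2\le\sigma_1/2$ this weight is admissible in Eq. (11), and its maximum is at least $c\kappa$.

Suppose that $\|F\|_w$ exceeds a large constant. The supremum is then attained at some $m_0\in(\xi_j,\xi_{j+1}]$. The piece $F'$ between these two cuts has $\|F'\|\ge ce^{-w_{m_0}}\|F\|_w$, and $w$ varies by at most $\sigma_2l$ across it. Equations (9) and (11) give $\|JF'\|_{H^2}\le\kappa^Ce^{-\sigma_1l/2}\|F'\|$, so the band is resonant. In a non-resonant band, therefore, $\|F\|_w\le C$. Cutting at the middle $\xi_j$ yields

$$
\|JF^+\|_{H^2}\le e^{-c\kappa}\qquad\text{if the band is not resonant.}\tag{13}
$$

Every such piece $F'$, including $F^+$, defines an approximate mode $u'$. Take $V_{nk}F'$ inside $\Omega$ and $-V_kF'$ outside, the latter cut off smoothly within a disk $D_1\Subset D$. By the jump relations, the Cauchy data on the two sides differ from $F'$ by components of $JF'$. Remove these differences by $H^2$ extensions. Using Eq. (7) for the cutoff, we obtain $u'\in H^2$ with Cauchy data $F'$ and

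$$
\|(\Delta+n(x)^2k^2)u'\|\le\delta:=\kappa^C\|JF'\|_{H^2}+e^{-c\kappa}\|F'\|.\tag{14}
$$

The trace theorem gives $\|F'\|\le C(\kappa^2\|u'\|+\delta)$. Pairing the equation with $u'$ and taking imaginary parts gives $\gamma\kappa\|u'\|\le C\delta$. Together these imply

$$
\gamma\,\|F'\|\le C\kappa\,\delta.\tag{15}
$$

It remains to show that *the two bands are almost never resonant together*. They are distinguished by the share of their intensity that lies outside the dielectric. Consider unit vectors $F'$ that make a band resonant, along any sequence with $\eta\to0$, $\kappa\to\infty$ sufficiently fast, and $n$ convergent. By Eq. (15), $\gamma$ is smaller than every power of $1/\kappa$. Pass to a subsequence on which the first component $a$ has a semiclassical measure $\rho$ [15]. This measure is carried by the curve of action $I_0$.

Away from grazing, the operator form of Eq. (10) is the standard decomposition of the layer operators into pseudodifferential and billiard-map parts [16]. Its two rows read

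$$
b=-\hat r a+o(1),\qquad\hat q^{-1/2}(b+i\hat qa)=U\hat q^{-1/2}(b-i\hat qa)+o(1).
$$

Hats denote quantization, and $U$ is a microlocally unitary quantization of the billiard map. Since $q^2+r^2=1-n^{-2}$ is constant, Egorov's theorem makes $\rho/q$ invariant. An irrational rotation has only one invariant probability measure, so $d\rho$ is a non-zero multiple of $q\,d\theta_0$.

Inside the cavity we use Rellich's identity, valid up to the negligible residual:

$$
2\kappa^2\!\int_\Omega|u'|^2=\oint\Big[(X\!\cdot\!\nu)\big(\kappa^2|a|^2+\kappa^2|b|^2-|\partial_sa|^2\big)+2\kappa\,(X\!\cdot\!\partial_sX)\operatorname{Re}(\bar b\,\partial_sa)\Big]ds .
$$

The last term vanishes in the limit, leaving $\int_\Omega|u'|^2\to\frac12(1-n^{-2})\int X\!\cdot\!\nu\,d\rho$. Outside, the data are evanescent and the layer potentials have the principal symbols of a flat interface. At distance $y$ from the wall the field is, to leading order, the quantization of $e^{-\kappa ry}$ applied to $a$. Thus $\kappa\int_{D\setminus\Omega}|u'|^2\to\int d\rho/2r$, and

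$$
\frac{\kappa\int_{D\setminus\Omega}|u'|^2}{\int_\Omega|u'|^2}\longrightarrow\frac{\int q\,(p^2-n^{-2})^{-1/2}\,d\theta_0}{(1-n^{-2})\int q\,X\!\cdot\!\nu\,d\theta_0}.\tag{16}
$$

The numerator on the right is a power series in $n^{-2}$ with positive coefficients. Its radius of convergence is the minimum of $p^2$ on the curve. The curves $I_1$ and $I_2$ are disjoint, so their minima differ. The two limits in Eq. (16) are therefore different analytic functions of $n$, and they agree at only finitely many points of our interval. Restrict $n$ to a compact subinterval avoiding these points. We can now fix $\eta$ so small that, for large $\kappa$, the exterior intensities of normalized approximate modes of the two bands differ by at least $c/\kappa$.

Let $E$ be the indicator function of $D\setminus\Omega$, and put $\lambda=\kappa^2$ and $\mu=\kappa^2(1-n^{-2})$. If both bands are resonant with $K\le\kappa\le2K$, there are unit vectors $u,v$ such that

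$$
\|(-\Delta+\mu E-\lambda)u\|,\ \|(-\Delta+\mu E-\lambda)v\|\le\delta,\qquad|\langle Eu,u\rangle-\langle Ev,v\rangle|\ge c/K,
$$

where now $\delta=e^{-K^{1/7}}$. Take a collection of such events, labelled by $i$, whose values $\mu_i$ are $\sqrt\delta$-separated and lie in one interval of length $K^{-20}$. Form the determinant pairing of two-parameter spectral theory [17],

$$
\mathcal D_{ij}=\langle u_i,u_j\rangle\langle Ev_i,v_j\rangle-\langle Eu_i,u_j\rangle\langle v_i,v_j\rangle .
$$

Symmetry of $\Delta$ gives $(\lambda_i-\lambda_j)\langle u_i,u_j\rangle-(\mu_i-\mu_j)\langle Eu_i,u_j\rangle=O(\delta)$, and the same for $v$. Eliminating $\lambda_i-\lambda_j$ shows that $\mathcal D_{ij}=O(\sqrt\delta)$ for $i\ne j$, whereas $|\mathcal D_{ii}|\ge c/K$.

All these vectors lie within $O(K^{-20})$ of a single space of dimension $N\le CK^2$. This space is spanned by the Dirichlet eigenfunctions of $-\Delta+\mu_1E$ on $D$ with eigenvalues below $5K^2$. After projection onto it, $\mathcal D$ has rank at most $2N^2$, while every principal submatrix of size $2N^2+1$ would be strictly diagonally dominant. The collection therefore has at most $2N^2$ members.

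It follows that every doubly resonant $\mu$ is within $\sqrt\delta$ of one of $K^C$ values $\mu_i$. The corresponding $\lambda$ is within $C\sqrt\delta$ of one of the $O(K^2)$ eigenvalues of $-\Delta+\mu_iE$ below $5K^2$. The doubly resonant indices $n=(1-\mu/\lambda)^{-1/2}$ are thus covered by $K^C$ intervals of length $C\sqrt\delta$. Over $K=2,4,8,\dots$ the sum of $K^C\delta^{\,\vartheta}$ converges for every $\vartheta>0$. Hence the indices that are doubly resonant at arbitrarily high frequency form a set of Hausdorff dimension zero. Countably many subintervals, and countably many excluded points, exhaust $n>1/\min p_\Gamma$. Outside the resulting exceptional set, Eq. (13) holds for at least one of the two bands at *every* high frequency.

This part of the argument adapts two familiar ideas. The alternative that one of two regions must be non-resonant comes from multiscale proofs of Anderson localization [18]. Separating levels by their velocities under a parameter is the method of Hassell, and of Gomes and Hassell [19].

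Equation (2) now follows. By Eqs (13)–(15), $\gamma\|F^+\|\le e^{-c\kappa}$, which controls the contribution of $F^+$ to Eq. (1). The remaining terms have $m\le\xi$, where the cut $\xi$ belongs to a curve lying a fixed distance below $\Gamma$. For $p\ge p_\Gamma(s)$, move the contour in Eq. (1) to $s'=x-iy$. The integrand for $\psi_m$ is then at most

$$
\exp\Big\{-cy(\xi-m)-\kappa\big[cy-Cy|x-s|+\tfrac12(x-s)^2-Cy^2\big]\Big\}.
$$

For small fixed $y$, the sum over $m$ of the integrals is $O(e^{-c\kappa})$. This proves Eq. (2). For exceptional $n$, use Eq. (12) instead of Eq. (13).

Finally, we count the narrow resonances. Let $P=-n(x)^{-2}\Delta$ on $L^2(D,n(x)^2dx)$ with Dirichlet conditions. Take its real orthonormal eigenfunctions $u_j$ with $k_j$ in a closed interval $K\mathcal W$, where $\mathcal W\subset(1,2)$. There are $O(K^2)$ of them, and their boundary data are polynomially bounded. Cutting each at a non-resonant band gives an approximate mode $u_j^+$. To include both senses of rotation, set $f_j=u_j^++\overline{u_j^+}$. Then $f_j$ vanishes outside $D_1$, and $\|(P-k_j^2)f_j\|\le\delta$, where now $\delta=e^{-cK}$.

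Group the eigenvalues of $P$ into maximal clusters with successive gaps at most $\delta^{1/2}$. Each relevant cluster has width $O(K^2\delta^{1/2})$, and $f_j$ lies within $\delta^{1/2}$ of its own cluster space. In each such space, diagonalize the form $\int_{D\setminus D_1}|u|^2$ and keep the eigenvectors with eigenvalue at most $\delta^{1/2}$. Let $\mathcal V$ be the span of all vectors kept. Every $f_j$ is within $2\delta^{1/4}$ of $\mathcal V$. Cutting off the kept vectors in $D\setminus D_1$ gives $\dim\mathcal V$ compactly supported quasimodes of the open cavity. Their residuals and orthonormality errors are at most $R=K^C\delta^{1/4}$.

Stefanov's form of the Tang–Zworski theorem [20] applies to such a family whenever $e^{-CK}\le R=O(K^{-\infty})$. It provides at least as many resonances as quasimodes, all within $K^CR$ of the real interval containing the quasi-frequencies. We therefore need only bound $\dim\mathcal V$ from below.

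Let $Q_+$ be a semiclassical cutoff with symbol between 0 and 1. Choose it compactly supported inside $\Omega$, on frequencies in the interior of $K\mathcal W$, and on rays that left the wall with $p>p_\Gamma(s)$. Let $Q_-$ be its complex conjugate, and put $Q=Q_++Q_-$. The phase of $Q_\pm V_{nk}\psi_m$ has $s$-derivative $\partial_sS(s,m/\kappa)-p$, where $p$ is the momentum with which the ray left the wall. For $Q_+$ with $m$ below the cut, and for $Q_-$ with $m$ above it, this derivative has modulus at least $c(1+|m|/\kappa)$. Integration by parts shows that $Q_+(u_j-u_j^+)$ and $Q_-u_j^+$ are $O(K^{-\infty})$.

Together with the conjugate relations, this gives $Qu_j=Qf_j+O(K^{-\infty})$. Every $Qu_j$ is therefore within $O(K^{-\infty})$ of $Q\mathcal V$. By ellipticity, eigenfunctions outside the frequency interval contribute negligibly to the Hilbert–Schmidt norm of $Q$. Hence

$$
\|Q\|_{\rm HS}^2=\sum_{k_j\in K\mathcal W}\|Qu_j\|^2+o(1)\le\|Q\|^2\dim\mathcal V+o(1).
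$$

Here $\|Q\|\le1+o(1)$, and $\|Q\|_{\rm HS}^2$ is asymptotically the phase-space integral of the squared symbol divided by $4\pi^2$. The measure on positions and directions in $\Omega$ is $\ell\,ds\,dp$. Letting the symbol fill its allowed region and $\mathcal W$ fill $(1,2)$, we find at least

$$
\frac{3n^2K^2}{4\pi^2}\Big(\int_{p_\Gamma(s)<p<1}\ell\,ds\,dp-o(1)\Big)
$$

resonances with $K<\operatorname{Re}k<2K$ and $\gamma\le e^{-cK}$. The constant $c$ does not depend on $Q$ or $\mathcal W$. Summing over $K=\Lambda/2,\Lambda/4,\dots$ proves Eq. (3). For exceptional $n$, the same argument works with $\delta=e^{-cK^{1/5}}$.

These results sharpen the crossover between tunneling and refractive escape described in ref. 1. A mode with even a power-law Husimi weight behind a KAM curve above the critical line is exponentially narrow. A mode with the frequency-independent width of the ray model must be exponentially weak there. We have not determined the best value of $c$, the frequency at which the asymptotic regime begins, or the widths of modes below the last KAM curve. Nor do we know whether the exceptional set is needed.

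For microlaser design, the conclusion is that any deformation keeping the wall analytic and positively curved leaves, at almost every index, a positive fraction of modes whose quality factors grow exponentially with cavity size.

---

1. Nöckel, J. U. & Stone, A. D. *Nature* **385**, 45 (1997).
2. Popov, G. & Vodev, G. *Commun. Math. Phys.* **207**, 411 (1999).
3. Lazutkin, V. F. *Math. USSR Izv.* **7**, 185 (1973). Analytic curves follow by applying, in Lazutkin's coordinates, the small-twist theorem in Siegel, C. L. & Moser, J. K. *Lectures on Celestial Mechanics* (Springer, 1971).
4. Bellassoued, M. *Asymptot. Anal.* **35**, 257 (2003).
5. Geisel, T., Radons, G. & Rubner, J. *Phys. Rev. Lett.* **57**, 2883 (1986).
6. Bohigas, O., Tomsovic, S. & Ullmo, D. *Phys. Rep.* **223**, 43 (1993); Brodier, O., Schlagheck, P. & Ullmo, D. *Phys. Rev. Lett.* **87**, 064101 (2001).
7. Bäcker, A. *et al.* arXiv:0903.0974; Fritzsch, F., Ketzmerick, R. & Bäcker, A. arXiv:1907.06900.
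8. Shudo, A. arXiv:2604.12926.
9. Waters, A. arXiv:2610.41638, and references therein.
10. Galkowski, J. arXiv:1511.05091.
11. Popov, G. *Ann. Henri Poincaré* **1**, 223 and 249 (2000).
12. de la Llave, R., González, A., Jorba, À. & Villanueva, J. *Nonlinearity* **18**, 855 (2005); Figueras, J.-Ll., Haro, A. & Luque, A. arXiv:1601.00084, §2.3.
13. Katok, A. & Hasselblatt, B. *Introduction to the Modern Theory of Dynamical Systems*, Ch. 13 (Cambridge Univ. Press, 1995).
14. Colton, D. & Kress, R. *Integral Equation Methods in Scattering Theory* (Wiley, 1983).
15. Zworski, M. *Semiclassical Analysis* (Am. Math. Soc., 2012).
16. Hassell, A. & Zelditch, S. *Commun. Math. Phys.* **248**, 119 (2004).
17. Atkinson, F. V. *Multiparameter Eigenvalue Problems* (Academic, 1972).
18. von Dreifus, H. & Klein, A. *Commun. Math. Phys.* **124**, 285 (1989).
19. Hassell, A. *Ann. Math.* **171**, 605 (2010); Gomes, S. & Hassell, A. arXiv:1811.11346.
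20. Stefanov, P. arXiv:math-ph/0409020, Theorem 3 and the remark following it; Tang, S.-H. & Zworski, M. *Math. Res. Lett.* **5**, 261 (1998).
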